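\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\DeclareMathOperator\Supp{Supp}
\def\G{\Gamma}
\def\D{\Delta}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\p{\varphi}
\newcommand{\dv}{\preccurlyeq}
\newcommand{\tB}{\tilde B}
\newcommand{\tW}{\tilde W}
\newcommand{\tI}{\tilde I}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\tm}{\tilde m}

\title{Admissibility modulo a kernel in Artin-Tits monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
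A morphism between Artin-Tits monoids is {\em standard\/} if it sends each generator to the Garside element of a spherical subset. Castella proved that such a morphism is injective, and remains so on the groups in spherical type, when these subsets form an admissible partition. We obtain the same conclusions under a weaker hypothesis, {\em admissibility modulo a kernel}, which allows non-admissible partitions and overlapping subsets.

For a source of spherical type, we show that this hypothesis is necessary and sufficient for the morphism to be an embedding for divisibility. It is also equivalent to the injectivity of the induced morphism of Hecke monoids.

Berenstein, Greenstein and Li conjectured that a standard morphism is injective whenever the induced morphism of Hecke monoids is. We prove this for all sources of type FC, and for the sources of large type with no triangle $(3,3,m)$.
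\end{abstract}

\maketitle

\section*{Introduction.}

In 2008, Castella showed that the Garside elements of the parts of an {\em admissible partition\/} of a Coxeter graph, in the sense of M\"uhlherr \cite{Mu}, generate an Artin-Tits monoid, and an Artin-Tits group when the type is spherical \cite{Ca}. His theorem covers the LCM-homomorphisms of Crisp \cite{C} and Godelle \cite{G}. The morphism $\p$ that it provides is more than injective: it is an {\em embedding for divisibility}, meaning that $\p(x)$ divides $\p(y)$ only if $x$ divides $y$.

Berenstein, Greenstein and Li have since found many other morphisms that send each generator to a Garside element, and they call all of them {\em standard\/} \cite{BGL1,BGL2}. Their examples come from partitions that are not admissible, or from subsets that overlap. They do not respect lcm's, so the method of \cite{C,G,Ca} does not apply to them directly. Every standard morphism induces a morphism of Hecke monoids, and it is conjectured in \cite{BGL2} that the former is injective as soon as the latter is. The hypothesis of this conjecture holds for admissible partitions.

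Our purpose is to find the right hypothesis for Castella's theorem among all standard morphisms. We call it {\em admissibility modulo a kernel}. For arbitrary Coxeter graphs, it implies that $\p$ is an embedding for divisibility, and in spherical type that $\p$ is injective on the groups (theorem \ref{thm:suff}). Our first main result is the converse: a standard morphism with source of spherical type is an embedding for divisibility if and only if it is admissible modulo a kernel, and if and only if it is injective on Hecke monoids (theorem \ref{thm:sph}). The kernel can be read off the image of the Garside element, and the proof uses no classification. Our second main result is the conjecture of \cite{BGL2} for every source of type FC, and for every source of large type with no triangle $(3,3,m)$ (theorem \ref{thm:hecke}). We do not settle the conjecture for the remaining sources. Its analogue for groups, which holds in spherical type, already fails for right-angled graphs (example \ref{ex:group}).

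Kernels are modelled on the anisotropic kernel of a Tits index and on the relative Coxeter groups of Lusztig and Howlett \cite{L,Ho}. Discarding the kernel corresponds to what is called removing decorations in the examples of \cite{BGL1,BGL2}. Our main tool is the theory of ribbons \cite{P2,G2,DM}; see \cite{GHLY} for a recent account.

\section{Preliminaries.}

\subsection{Generalities on Artin-Tits monoids.}\mbox{}\medskip

Let $\G=(m_{i,j})_{i,j\in I}$ be a Coxeter matrix. Two vertices $i,j$ are {\em adjacent\/} if $m_{i,j}\geqslant 3$. We denote by $W$ the Coxeter group, with generators $s_i$, and by $B^+$ and $B$ the Artin-Tits monoid and group, with generators $\s_i$. We regard $B^+$ as a submonoid of $B$ \cite{P}. For $J\subseteq I$, we write $W_J$ and $B^+_J$ for the standard parabolic subgroup and submonoid. The alternating product $xyx\cdots$ with $n$ factors is written $\prod_n(x,y)$.

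The following facts can be found in \cite{BS,Mi}. The monoid $B^+$ is cancellative. For left divisibility, denoted by $\dv$, two elements have a gcd $x\wedge y$, and they have an lcm $x\vee y$ if they have a common multiple. The same holds for right divisibility. Each $B^+_J$ is closed under divisors and lcm's, so every $x\in B^+$ has a greatest left divisor in $B^+_J$. We denote by $\Supp(x)$ the set of letters of $x$, and we set
\[ D(x)=\{i\in I\mid \s_i\dv x\}. \]
An element of $B^+$ is {\em simple\/} if it is represented by a reduced word of $W$. Simple elements are in bijection with $W$, and we transfer $\dv$, $D$ and $\Supp$ to $W$ by this bijection. Divisors and lcm's of simple elements are simple. Every $x$ has a greatest simple left divisor $L(x)$.

A subset $J$ is {\em spherical\/} if $W_J$ is finite. This happens if and only if $J\subseteq D(x)$ for some $x$. The lcm of the $\s_j$, $j\in J$, is then the simple element $\D_J$ that lifts the longest element $r_J$ of $W_J$. Conjugation by $\D_J$ induces an involutive permutation $\tau_J$ of $J$, which preserves each connected component. In particular $\D_J^2$ is central in $B_J^+$, and an element of $B^+_J$ is left divisible by $\D_J$ if and only if it is right divisible by $\D_J$. For $K\subseteq J$, the element $\D_K^{-1}\D_J$ is simple and $D(\D_K^{-1}\D_J)=J\setminus K$.

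The matrix $\G$ is of {\em type FC\/} if every finite subset of $I$ with no infinite label is spherical. It is of {\em large type\/} if $m_{i,j}\geqslant3$ for all $i\neq j$.

\subsection{Hecke monoids.}\mbox{}\medskip

The {\em Hecke monoid\/} of $\G$ is the quotient of $B^+$ by the relations $\s_i^2=\s_i$. The simple elements map bijectively onto it, so we identify it with the set $W$. We denote its product by $\star$ and the quotient map by $x\mapsto\overline x$. The element $w\star s_i$ is the longer of $w$ and $ws_i$, and $s_i\star w$ is the longer of $w$ and $s_iw$ \cite[section~2]{BGL2}. Hence $D(x)\subseteq D(\overline x)$, and if $J$ is spherical, then $r_J\star w=w\star r_J=r_J$ for all $w\in W_J$.

For $J\subseteq I$, each $w\in W$ is uniquely a product $w=w_Jw^J$ with $w_J\in W_J$ and $D(w^J)\cap J=\emptyset$. The lengths add in such a product, whence
\begin{equation}\label{eq:coset}
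v\star w=(v\star w_J)\,w^J\qquad\text{for all }v\in W_J.
\end{equation}

\subsection{Roots.}\mbox{}\medskip

Assume here that $\G$ is spherical. Let $V$ be the Euclidean reflection representation of $W$, with simple roots $e_i$, $i\in I$, and let $V_J$ be the span of the $e_j$, $j\in J$ (see \cite{B}). The {\em support\/} of a root is the set of indices of its non-zero coordinates. Let $N(w)$ be the set of positive roots that $w^{-1}$ makes negative. Then $e_i\in N(w)$ if and only if $i\in D(w)$, and the lengths add in $ww'$ if and only if $w$ sends $N(w')$ to positive roots. For $K\subseteq J$, the set $N(r_Kr_J)$ consists of the positive roots in $V_J\setminus V_K$.

A vector $\theta$ is {\em $J$-dominant\/} if $(\theta,e_j)\geqslant0$ for all $j\in J$. Each $W_J$-orbit contains exactly one such vector. One reaches it by repeatedly replacing $\theta$ with $s_j\theta$, for some $j\in J$ with $(\theta,e_j)<0$. Each of these steps adds a positive multiple of $e_j$.

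\begin{lem}\label{lem:dom}
Let $J\subseteq I$ and $b\in I$ be such that $J\cup\{b\}$ is connected. Then the $J$-dominant vector $\theta$ of $W_Je_b$ is a positive root with support $J\cup\{b\}$.
\end{lem}
\begin{proof}
By the procedure above, $\theta$ is positive and its support $S$ satisfies $b\in S\subseteq J\cup\{b\}$. A vertex $j\in J\setminus S$ adjacent to $S$ would give $(\theta,e_j)<0$.
\end{proof}

\subsection{Ribbons.}\mbox{}\medskip

The results of this subsection are essentially known \cite{P2,G2,DM}. We prove them in the form that we need. The matrix $\G$ is again arbitrary.

\begin{defn}[ribbons]
Let $J,J'\subseteq I$. An element $\rho\in B^+$ is a {\em $(J,J')$-ribbon\/} if $D(\rho)\cap J=\emptyset$ and if there is a bijection $j\mapsto j'$ from $J$ onto $J'$ such that $\s_j\rho=\rho\s_{j'}$ for all $j\in J$.
\end{defn}

In that case $\lambda\mapsto\rho^{-1}\lambda\rho$ is an isomorphism from $B_J^+$ onto $B_{J'}^+$, and it sends $\D_J$ to $\D_{J'}$ if $J$ is spherical. For instance, if $J\subseteq M$ and $M$ is spherical, then $\D_J^{-1}\D_M$ is a $(J,\tau_M(J))$-ribbon.

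\begin{lem}\label{lem:rib}
Let $\rho$ be a $(J,J')$-ribbon, $\lambda\in B_J^+$ and $z\in B^+$.
\begin{enumerate}
\item We have $\rho\dv\lambda z$ if and only if $\rho\dv z$.
\item We have $D(\lambda\rho)\cap J=D(\lambda)$.
\item The product $\rho z$ is a $(J,J'')$-ribbon if and only if $z$ is a $(J',J'')$-ribbon.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j\in J$. As $\s_j$ does not divide $\rho$, comparing lengths gives $\s_j\vee\rho=\s_j\rho=\rho\s_{j'}$. So $\rho\dv\s_jz$ is equivalent to $\s_j\rho\dv\s_jz$, hence to $\rho\dv z$, and (1) follows by induction. In the same way, $\s_j\dv\rho z$ is equivalent to $\s_{j'}\dv z$. This gives (3), and gives (2) if we take $z=\rho^{-1}\lambda\rho$.
\end{proof}

\begin{lem}\label{lem:conj}
Assume that $\G$ is spherical, and let $y\in B^+$ satisfy $\D_J^2\,y=y\,\D_{J'}^2$.
\begin{enumerate}
\item If $k\in D(y)\setminus J$, then $\D_J^{-1}\D_{J\cup\{k\}}\dv y$.
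\item We have $y=\lambda\rho$, where $\lambda\in B_J^+$ and $\rho$ is a $(J,J')$-ribbon.
\item Let $h\in W$ be the image of $L(y)$. Let $\theta,\theta'$ be positive roots outside $V_J$, with $\theta'-c\theta\in V_J$ for some $c>0$. Then $\theta\in N(h)$ if and only if $\theta'\in N(h)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Set $\varepsilon=\D_J^{-1}\D_{J\cup\{k\}}$. Both $\D_J$ and $\s_k$ divide $\D_J^2y$, hence so does $\D_J\varepsilon$. Thus $\varepsilon\dv\D_Jy$, and $\varepsilon\dv y$ by lemma \ref{lem:rib}(1).

(2) We use induction on the length. If $y=1$, then $J=J'$. If $y=\s_jy_1$ with $j\in J$, then $y_1$ satisfies the same equation as $y$. In the remaining case, (1) gives $y=\varepsilon y_1$ with $\varepsilon$ a non-trivial $(J,J'')$-ribbon, and then $\D_{J''}^2y_1=y_1\D_{J'}^2$. We conclude by induction and lemma \ref{lem:rib}(3).

(3) The sign of a root outside a subspace $V_{M}$ depends only on its class modulo $V_{M}$. So it suffices to show that $h^{-1}(V_J)=V_{J''}$ for some $J''\subseteq I$. Consider the simple left divisors of $y$ of the form $\lambda\rho$, where $\lambda\in B_J^+$ and $\rho$ is a $(J,J'')$-ribbon for some $J''$. Choose one of maximal length, and let $w$ be its image in $W$. Then $w(V_{J''})=V_J$, and $y=\lambda\rho y_1$ with $\D_{J''}^2y_1=y_1\D_{J'}^2$.

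Suppose that $w\neq h$. Then there is $k\in D(y_1)$ such that $\lambda\rho\s_k$ is simple, that is, such that $w(e_k)$ is positive. By maximality $k\notin J''$, so $\varepsilon=\D_{J''}^{-1}\D_{J''\cup\{k\}}$ divides $y_1$ by (1). Every root of $N(r_{J''}r_{J''\cup\{k\}})$ is a positive multiple of $e_k$ modulo $V_{J''}$, so $w$ sends it to a positive root. Hence $\lambda\rho\varepsilon$ is simple, which contradicts maximality.
\end{proof}

\section{Standard morphisms --- Earlier work.}

From now on, $\tG=(\tm_{\a,\b})_{\a,\b\in\tI}$ is a second Coxeter matrix. The objects attached to it are denoted by $\tW$, $\tB^+$, $\tB$, $\tD_T$ and $\tilde r_T$, and their generators by $s_\a$ and $\s_\a$.

\begin{defn}[\cite{BGL1,BGL2}]
A morphism $\p:\tB^+\to B^+$ is {\em standard\/} if, for each $\a\in\tI$, there is a spherical subset $J_\a$ of $I$ such that $\p(\s_\a)=\D_{J_\a}$.
\end{defn}

We abbreviate $\D_{J_\a}$ to $\D_\a$, and we set $J_T=\bigcup_{\a\in T}J_\a$ for $T\subseteq\tI$. If $T$ is spherical then so is $J_T$, because $J_T\subseteq D(\p(\tD_T))$. We denote by $\p_{\mathrm{gr}}:\tB\to B$ the extension of $\p$ to the groups. Since $r_{J_\a}\star r_{J_\a}=r_{J_\a}$, there is also an induced morphism of Hecke monoids
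\[ \psi:(\tW,\star)\to(W,\star),\qquad \psi(\overline x)=\overline{\p(x)}. \]
We call $\p$ an {\em embedding for divisibility\/} if $\p(x)\dv\p(y)$ implies $x\dv y$. Such a morphism is injective.

\begin{prop}[{Crisp, \cite[Thm.~8]{C2}}]\label{prop:crisp}
Let $\nu:\tB^+\to B^+$ be a morphism with $\nu(\s_\a)\neq1$ for all $\a$. Assume that, for all generators $x$ and $y$, the lcm $\nu(x)\vee\nu(y)$ exists if and only if $x\vee y$ does, and is then equal to $\nu(x\vee y)$. Then the same is true for all $x,y\in\tB^+$, and $\nu(x)\dv\nu(y)$ implies $x\dv y$.
\end{prop}

One then says that $\nu$ {\em respects right lcm's}. Suppose that the $J_\a$ form an admissible partition of type $\tG$ in the sense of \cite{Mu}. It is shown in \cite[section~3.2]{Ca} that $\tm_{\a,\b}$ is finite exactly when $J_\a\cup J_\b$ is spherical, and that $\prod_{\tm_{\a,\b}}(\D_\a,\D_\b)=\D_{J_\a\cup J_\b}$ in that case. This leads to the theorem that we want to extend.

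\begin{thm}[Castella, \cite{Ca}]\label{thm:castella}
An admissible partition of type $\tG$ defines a standard morphism $\p$ that respects lcm's, and is therefore an embedding for divisibility. If $\tG$ is spherical, then $\p_{\mathrm{gr}}$ is injective.
\end{thm}

These morphisms send simple elements to simple elements \cite[section~3.4]{Ca}, so they are injective on Hecke monoids. Their injectivity is thus an instance of the following conjecture.\footnote{The versions of \cite{BGL2} differ in the conjectures that they put forward. We are not concerned here with the conjecture on {\em optimal\/} morphisms.}

\begin{conj}[Berenstein, Greenstein and Li, \cite{BGL2}]\label{conj}
If $\p$ is standard and $\psi$ is injective, then $\p$ is injective.
\end{conj}

\section{Kernels and Artin-Tits monoids or groups.}

Let $\p:\tB^+\to B^+$ be a standard morphism, with $\G$ and $\tG$ arbitrary. The connected components of the sets $J_\a$ are called {\em blocks}.

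\subsection{Definitions.}\mbox{}\medskip

\begin{defn}[kernels]\label{def:ker}
A subset $K$ of $I$ is a {\em kernel\/} for $\p$ if every block $C$ that is not contained in $K$ satisfies:
\begin{enumerate}
\item[(K1)] $\tau_C(K\cap C)=K\cap C$,
\item[(K2)] no vertex of $K\setminus C$ is adjacent to a vertex of $C$.
\end{enumerate}
We then set $\nu_\a=\D_{K\cap J_\a}^{-1}\D_\a$, and we denote by $J_\a^\circ$ the union of the blocks of $J_\a$ that are not contained in $K$.
\end{defn}

\begin{lem}\label{lem:nu}
Let $K$ be a kernel. For each $x\in\tB^+$, there is a unique factorization $\p(x)=\kappa(x)\nu(x)$ in which $\kappa(x)\in B_K^+$ and $\nu(x)$ is a $(K,K)$-ribbon. The map $\nu$ is a morphism, and $\nu(\s_\a)=\nu_\a$.
\end{lem}
\begin{proof}
The element $\nu_\a$ is the product of the $\D_{K\cap C}^{-1}\D_C$ over the components $C$ of $J_\a^\circ$. By (K1) and (K2), conjugation by each factor permutes the $\s_k$, $k\in K$. As $D(\nu_\a)=J_\a\setminus K$, the element $\nu_\a$ is a $(K,K)$-ribbon. The $(K,K)$-ribbons normalize $B_K^+$, and they form a monoid by lemma \ref{lem:rib}(3). This gives the existence of the factorization. In two factorizations of the same element, each ribbon divides the other by lemma \ref{lem:rib}(1). This gives uniqueness, which in turn shows that $\nu$ is a morphism.
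\end{proof}

\begin{defn}[admissibility modulo a kernel]
We say that $\p$ is {\em admissible modulo\/} the kernel $K$ if, for all $\a\in\tI$ and all $\b\neq\a$:
\begin{enumerate}
\item[(A1)] $J_\a\not\subseteq K$,
\item[(A2)] if $\tm_{\a,\b}\neq\infty$, then $\prod_{\tm_{\a,\b}}(\nu_\a,\nu_\b)$ is simple,
\item[(A3)] if $\tm_{\a,\b}=\infty$, then $J_\a^\circ\cup J_\b^\circ$ is not spherical.
\end{enumerate}
\end{defn}

The morphisms of theorem \ref{thm:castella} are admissible modulo $K=\emptyset$.

\subsection{The embedding theorem.}\mbox{}\medskip

\begin{thm}\label{thm:suff}
Assume that $\p$ is admissible modulo a kernel $K$. Then:
\begin{enumerate}
\item the morphism $\nu$ respects right lcm's,
\item the morphism $\p$ is an embedding for divisibility, so the $\D_\a$ generate an Artin-Tits monoid of type $\tG$,
\item if $\tG$ is spherical, then $\p_{\mathrm{gr}}$ is injective and $\p_{\mathrm{gr}}^{-1}(B^+)=\tB^+$.
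\end{enumerate}
\end{thm}
\begin{proof}
(1) We have $\nu_\a\neq1$ by (A1). Fix $\a\neq\b$, and set $M=J_\a^\circ\cup J_\b^\circ$ and $K_0=K\cap M$. By (K2), the set $K_0$ is a finite union of connected components of $K$, each of which lies in a block. So $K_0$ is spherical.

Let $z$ be a common multiple of $\nu_\a$ and $\nu_\b$. By lemma \ref{lem:rib}(1), so is $\D_{K_0}z$. Therefore $D(\D_{K_0}z)$ contains $K_0$, $J_\a\setminus K$ and $J_\b\setminus K$. It follows that $M$ is spherical and that $\D_M\dv\D_{K_0}z$. If $\tm_{\a,\b}=\infty$, then (A3) shows that there is no such $z$.

If $\tm_{\a,\b}\neq\infty$, then $y=\nu(\s_\a\vee\s_\b)$ is a common multiple of $\nu_\a$ and $\nu_\b$. It lies in $B_M^+$, it is simple by (A2), and $D(y)\cap K_0=\emptyset$. So $\D_{K_0}y$ is a simple element of $B_M^+$, and $\D_{K_0}y\dv\D_M\dv\D_{K_0}z$ for every common multiple $z$. Thus $y=\nu_\a\vee\nu_\b$.

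(2) Suppose that $\p(x)\dv\p(y)$. By lemma \ref{lem:rib}(1), we get first $\nu(x)\dv\p(x)\dv\kappa(y)\nu(y)$, and then $\nu(x)\dv\nu(y)$. Proposition \ref{prop:crisp} gives $x\dv y$.

(3) Each $g\in\tB$ can be written $x^{-1}y$ with $x,y\in\tB^+$ \cite{BS}. If $\p_{\mathrm{gr}}(g)=1$, then $\p(x)=\p(y)$. If $\p_{\mathrm{gr}}(g)\in B^+$, then $\p(x)\dv\p(y)$. In both cases we apply (2).
\end{proof}

\subsection{Examples.}\mbox{}\medskip

\begin{exmp}
Let $\G$ be of type $B_n$, with $m_{n-1,n}=4$, and let $2\leqslant k<n$. The partition $\{1\},\ldots,\{k-1\},\{k,\ldots,n\}$ defines a standard morphism with source of type $B_k$ \cite{BGL1}. This partition is not admissible, since $\s_{k-1}\D_{\{k,\ldots,n\}}\s_{k-1}\D_{\{k,\ldots,n\}}$ has the factor $\s_n^2$. But the morphism is admissible modulo $K=\{k+1,\ldots,n\}$, the last $\nu_\a$ being $\s_k\cdots\s_{n-1}\s_n\s_{n-1}\cdots\s_k$.
\end{exmp}

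\begin{exmp}
Let $\G$ be spherical, and let $K\subseteq I$ satisfy $\tau_M(K)=K$ for all $M\supseteq K$. Set $J_i=K\cup\{i\}$ for $i\notin K$. The elements $r_Kr_{J_i}$ generate a Coxeter group, say of type $\tG$, and their lengths add along its reduced words \cite{L,Ho}. Since $\D_K$ commutes with each $\D_K^{-1}\D_{J_i}$, the overlapping sets $J_i$ define a standard morphism, which is admissible modulo $K$. If $\G$ is of type $E_8$ and $K$ is of type $D_4$, then $\tG$ is of type $F_4$.
\end{exmp}

\section{The converse in spherical type.}

In this section, $\tG$ is spherical and $\p$ is any standard morphism. We set $\tD=\tD_{\tI}$ and $J=J_{\tI}$. The set $J$ is spherical, and $\D_J$ divides $\p(\tD)$ in $B_J^+$.

\subsection{The canonical kernel.}\mbox{}\medskip

\begin{prop}\label{prop:can}
Write $\p(\tD)=y\D_J$, and set $K=D(y)$ and $q_\a=\p(\s_\a^{-1}\tD)$. Then:
\begin{enumerate}
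\item $D(q_\a)=K\cup(J\setminus J_\a)$ for all $\a\in\tI$,
\item $K$ is a kernel for $\p$,
\item the associated morphism $\nu$ satisfies $\nu(\tD)=\D_K^{-1}\D_J$.
\end{enumerate}
\end{prop}

We call $K$ the {\em canonical kernel\/} of $\p$.

\begin{proof}
We may assume that $I=J$. We write $\D=\D_I$ and $\tau=\tau_I$.

(1) Fix $\a$, let $\a^*$ be defined by $\s_\a\tD=\tD\s_{\a^*}$, and set $J'=\tau(J_{\a^*})$. Applying $\p$ gives
\begin{equation}\label{eq:y}
\D_\a\,y=y\,\D_{J'}.
\end{equation}
By lemma \ref{lem:conj}(2), we have $y=\lambda\rho$, where $\lambda\in B^+_{J_\a}$ and $\rho$ is a $(J_\a,J')$-ribbon. Moreover
\[ q_\a=\D_\a^{-1}y\D=\lambda\cdot\rho\,\D_{J'}^{-1}\D, \]
and $\rho\,\D_{J'}^{-1}\D$ is a $(J_\a,J_{\a^*})$-ribbon. So lemma \ref{lem:rib}(2) gives
\[ D(q_\a)\cap J_\a=D(\lambda)=K\cap J_\a. \]
For $\b\neq\a$ we have $\s_\b\dv\s_\a^{-1}\tD$, hence $J_\b\subseteq D(q_\a)$. This proves (1), and also shows that
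\begin{equation}\label{eq:overlap}
J_\a\cap J_\b\subseteq K\qquad\text{for }\a\neq\b.
\end{equation}

(2) Since $\D_\a\rho=\rho\D_{J'}$, equation \eqref{eq:y} shows that $\lambda$ commutes with $\D_\a$. So $D(\lambda)=K\cap J_\a$ is stable under $\tau_{J_\a}$, which gives (K1).

Suppose that (K2) fails. There are then a block $C$ of some $J_\a$, a vertex $b\in C\setminus K$, and a vertex $k\in K\setminus C$ adjacent to $C$. As $C$ is a component of $J_\a$, we have $k\notin J_\a$, so $k\in J_\b$ for some $\b\neq\a$. By \eqref{eq:overlap}, the only set $J_\g$ that contains $b$ is $J_\a$.

Let $h$ be the image of $L(y)$ in $W$, and set $N=N(h)$. We have $e_k\in N$ and $e_b\notin N$. By \eqref{eq:y}, lemma \ref{lem:conj}(3) applies to $N$ and to each of the subspaces $V_{J_\g}$. Call a positive root {\em free\/} if its support is contained in no $J_\g$. We shall find two free roots in the orbit $We_b$, one in $N$ and one not in $N$, and then show that this is impossible.

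Let $\theta$ be the $(C\cup\{k\})$-dominant root of $W_{C\cup\{k\}}e_b$. Its support is $C\cup\{k\}$ by lemma \ref{lem:dom}. This set contains $b$ and $k$, so $\theta$ is free. Modulo $V_{J_\a}$, the root $\theta$ is a positive multiple of $e_k$. Hence $\theta\in N$.

We claim that $\tm_{\a,\b}\geqslant3$. Otherwise $\D_\b$ commutes with $\D_\a$, and lemma \ref{lem:conj}(3) applies to the simple element $\D_\b$ and to $V_{J_\a}$. From $e_k\in N(r_{J_\b})$ we would get $\theta\in N(r_{J_\b})$, whereas $b\notin J_\b$.

It follows that $\s_\a\s_\b\s_\a\dv\tD$, so $\D_\b\D_\a\dv q_\a$. By (1), $\s_b$ does not divide $\D_\b\D_\a$. Write $\D_\b=\D'\D''$, where $\D''$ comes from the blocks of $J_\b$ that are contained in $J_\a$, and $\D'$ from the other blocks. We have $\s_b\dv\D_\a\dv\D''\D_\a$, so $\s_b$ cannot commute with $\D'$. Thus $b$ is adjacent to a block $C'$ of $J_\b$ with $C'\not\subseteq J_\a$.

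Let $\theta'$ be the $C'$-dominant root of $W_{C'}e_b$. Its support is $C'\cup\{b\}$ by lemma \ref{lem:dom}, so $\theta'$ is free. It is congruent to $e_b$ modulo $V_{J_\b}$. Hence $\theta'\notin N$.

Now let $\eta$ be any free root, and let $i\in I$ satisfy $(\eta,e_i)<0$. The support of $s_i\eta$ contains that of $\eta$, so $s_i\eta$ is free. Choose $\g$ with $i\in J_\g$. The roots $\eta$ and $s_i\eta$ lie outside $V_{J_\g}$ and are congruent modulo $V_{J_\g}$, so both or neither belong to $N$. By iteration, a free root belongs to $N$ if and only if the $I$-dominant root of its orbit does. This contradicts what we found for $\theta$ and $\theta'$, and (K2) is proved.

(3) We have $\p(\tD)=\kappa(\tD)\nu(\tD)$ and $D(\p(\tD))=I$. By lemma \ref{lem:rib}(2), we can write $\kappa(\tD)=\kappa_1\D_K$ with $\kappa_1\in B_K^+$. The $(K,\tau(K))$-ribbon $\rho_0=\D_K^{-1}\D$ divides $\D$, hence $\p(\tD)$. By lemma \ref{lem:rib}(1) and (3), we get $\nu(\tD)=\rho_0\rho_1$, where $\rho_1$ is a $(\tau(K),K)$-ribbon. Then $\p(\tD)=\kappa_1\D\rho_1$, so $y=\kappa_1\rho_2$, where $\rho_2=\D\rho_1\D^{-1}$ is a $(K,\tau(K))$-ribbon. Since $\rho_2\dv y$, the set $D(\rho_2)$ is contained in $K$. It is also disjoint from $K$. So $\rho_2=1$ and $\nu(\tD)=\rho_0$.
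\end{proof}

\subsection{Characterization of the embeddings for divisibility.}\mbox{}\medskip

\begin{thm}\label{thm:sph}
Let $\p:\tB^+\to B^+$ be a standard morphism, with $\tG$ spherical. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\p$ is an embedding for divisibility,
\item[(b)] the morphism $\psi$ of Hecke monoids is injective,
\item[(c)] $\D_J$ divides none of the elements $\p(\s_\a^{-1}\tD)$, $\a\in\tI$,
\item[(d)] $\p$ is admissible modulo its canonical kernel,
\item[(e)] $\p$ is admissible modulo some kernel.
\end{enumerate}
When they hold, $\p$, $\p_{\mathrm{gr}}$ and the induced morphism of Coxeter groups are injective.
\end{thm}
\begin{proof}
Suppose that $\D_J\dv q_\a$. Then $\p(\s_\a)\dv q_\a$, although $\s_\a$ does not divide $\s_\a^{-1}\tD$. Also $\psi(s_\a\tilde r_{\tI})=r_J=\psi(\tilde r_{\tI})$. So each of (a) and (b) implies (c).

Assume (c), and let $K$ be the canonical kernel. Proposition \ref{prop:can}(1) gives (A1). Each $\nu(\s_\a\vee\s_\b)$ divides $\nu(\tD)$, which is simple by proposition \ref{prop:can}(3). This gives (A2), and (A3) is void. So (d) holds. Clearly (d) implies (e).

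Assume (e), with kernel $K$. Theorem \ref{thm:suff} gives (a) and the injectivity of $\p$ and $\p_{\mathrm{gr}}$. With proposition \ref{prop:crisp}, it also shows that $\nu$ is injective and that $\nu(\tD)$ is the lcm of the $\nu_\a$, hence is simple. So for every simple $x\in\tB^+$, the element $\nu(x)$ is simple, and $D(\nu(x))\cap K=\emptyset$. The images of $\p(x)=\kappa(x)\nu(x)$ in the Hecke monoid and in the Coxeter group both lie in the coset $W_K\overline{\nu(x)}$, whose shortest element is $\overline{\nu(x)}$. Each of these images therefore determines $x$. This proves (b) and the last assertion.
\end{proof}

\begin{rem}
If $\p$ respects lcm's, then $\p(\tD)=\D_J$ and the canonical kernel is empty. So theorem \ref{thm:castella} covers none of the embeddings whose canonical kernel is non-empty.
\end{rem}

\section{The Hecke criterion beyond spherical type.}

We return to an arbitrary $\tG$. There may now be no suitable kernel for $\p$ as a whole (see remark \ref{rem:nokernel}). We use instead the canonical kernel of a well-chosen spherical restriction of $\p$.

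\subsection{Spherical prefixes of a relation.}\mbox{}\medskip

\begin{prop}\label{prop:key}
Let $\p$ be a standard morphism with $\psi$ injective, and let $T\subseteq\tI$ be spherical. Let $x,x'\in\tB_T^+$ and $v,v'\in\tB^+$ satisfy $x\wedge x'=1$ and $\p(xv)=\p(x'v')$. Then
\[ \Supp(x)\cup\Supp(x')\subseteq\Supp\big((\overline v)_T\big)\cup\Supp\big((\overline{v'})_T\big). \]
\end{prop}
\begin{proof}
Write $x\vee x'=xc=x'c'$, and set $S=\Supp(c)\cup\Supp(c')\subseteq T$. The lcm of $c$ and $c'$ for right divisibility is $ac=a'c'$, with $a,a'\in\tB_S^+$. We have $x=da$ and $x'=da'$ for some $d\in\tB^+$, and $d=1$ because $x\wedge x'=1$. So $\Supp(x)\cup\Supp(x')\subseteq S$. By symmetry, it is enough to prove that $\Supp(c)\subseteq\Supp((\overline v)_T)$.

By theorem \ref{thm:sph}, the restriction of $\p$ to $\tB_T^+$ is admissible modulo its canonical kernel $K$. Let $\kappa$ and $\nu$ be the corresponding maps on $\tB_T^+$. Both $\nu(x)$ and $\nu(x')$ divide $\p(xv)$, hence so does their lcm $\nu(x)\nu(c)$. Since $\p(xv)=\nu(x)\kappa_1\p(v)$ for some $\kappa_1\in B_K^+$, lemma \ref{lem:rib}(1) yields
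\[ \p(v)=\nu(c)z\qquad\text{for some }z\in B^+. \]

Fix $\a\in\Supp(c)$ and set $p=\tilde r_Ts_\a$. We have $p\star s_\a=\tilde r_T$, and $p\star s_\b=p$ for $\b\in T\setminus\{\a\}$. Hence $p\star\overline c=\tilde r_T$.

The simple lift of $p$ is $\s_\b^{-1}\tD_T$ for some $\b\in T$. By proposition \ref{prop:can}(1), its image $q=\kappa_2\rho$, factorized as in lemma \ref{lem:nu}, satisfies $K\subseteq D(q)$. So $\D_K$ divides $\kappa_2$ by lemma \ref{lem:rib}(2). As $\D_K$ commutes with $\rho$, it is also a right divisor of $q$. It follows that $\psi(p)\star w=\psi(p)$ for all $w\in W_K$. Therefore
\[ \psi(p)\star\overline{\nu(c)}=\psi(p)\star\overline{\kappa(c)}\star\overline{\nu(c)}=\psi(p\star\overline c)=\psi(\tilde r_T)=r_{J_T}. \]
We also have $\psi(\tilde r_T)\star\overline{\nu(c)}=r_{J_T}$. Multiplying by $\overline z$, we obtain $\psi(p\star\overline v)=\psi(\tilde r_T\star\overline v)$. As $\psi$ is injective, \eqref{eq:coset} gives $p\star(\overline v)_T=\tilde r_T$. This forces $\a\in\Supp((\overline v)_T)$.
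\end{proof}

\subsection{Two lemmas on the source.}\mbox{}\medskip

The first lemma deals with an infinite label, and the second with large type.

\begin{lem}\label{lem:infty}
Let $T\subseteq\tI$, and let $v,v'\in\tB^+$ satisfy $D(v)\cap T=D(v')\cap T=\emptyset$ and $(\overline v)^T=(\overline{v'})^T$. If $\a\in T$ and $\g\in D(v)$ satisfy $\tm_{\a,\g}=\infty$, then $\a$ is in the support of neither $(\overline v)_T$ nor $(\overline{v'})_T$.
\end{lem}
\begin{proof}
We define operators $f_\delta$, $\delta\in\tI$, on the subsets $X$ of $\tI$. We set $f_\g(X)=\emptyset$. For $\delta\neq\g$, we say that $X$ {\em attracts\/} $\delta$ if $\delta=\a$ or if $\delta$ is adjacent to a vertex of $X$. We set $f_\delta(X)=X\cup\{\delta\}$ in that case, and $f_\delta(X)=X$ otherwise.

These operators are idempotent. Let us check the braid relations. Take distinct $\delta,\varepsilon\neq\g$. If they are not adjacent, then $f_\delta$ and $f_\varepsilon$ commute. If they are adjacent, then every alternating product of at least three factors sends $X$ to $X\cup\{\delta,\varepsilon\}$ when $X$ attracts one of them, and fixes $X$ otherwise. For $\delta\neq\a,\g$, we have $f_\delta(\emptyset)=\emptyset$, so every alternating product of $f_\g$ and $f_\delta$ with at least two factors is constant with value $\emptyset$. There is no relation between $\a$ and $\g$. Thus the Hecke monoid $(\tW,\star)$ acts on the left on the subsets of $\tI$. For $z\in\tB^+$, we set $R(z)=\overline z\cdot\emptyset$.

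If $R(z)\neq\emptyset$, then $R(z)$ meets $D(z)$. To see this, write $z=\s_\delta z_1$, where necessarily $\delta\neq\g$. If $\delta\in R(z)$, we are done. If not, then $R(z)=R(z_1)$, and $\s_\delta$ commutes with $\s_\b$ for all $\b\in R(z_1)$. We then conclude by induction on the length.

Write $\overline v=y\star w$ and $\overline{v'}=y'\star w$, with $y=(\overline v)_T$ and $y'=(\overline{v'})_T$. Since $\g\in D(v)$, we have $y\cdot(w\cdot\emptyset)=\emptyset$. As $\g\notin T$, the operators indexed by $T$ never remove a vertex. So $w\cdot\emptyset=\emptyset$ and $\a\notin\Supp(y)$. Then $R(v')=y'\cdot\emptyset$ is contained in $T$, so it does not meet $D(v')$, and must be empty. Hence $\a\notin\Supp(y')$.
\end{proof}

\begin{lem}\label{lem:large}
Let $\tG$ be of large type, and let $\a,\b,\g\in\tI$ be distinct. Then no $w\in\tW$ satisfies both $s_\a s_\b\dv w$ and $s_\g\dv w$.
\end{lem}
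\begin{proof}
Take a counterexample of minimal length, over all triples. It is divisible by $s_\a\vee s_\g$, hence by $s_\a s_\g s_\a$. So the shorter element $s_\a w$ is divisible by $s_\g s_\a$ and by $s_\b$, a contradiction.
\end{proof}

\subsection{Type FC and large type.}\mbox{}\medskip

By a {\em triangle $(3,3,m)$}, we mean three vertices $\a,\b,\g$ with $\tm_{\a,\g}=\tm_{\b,\g}=3$ and $3\leqslant\tm_{\a,\b}<\infty$.

\begin{thm}\label{thm:hecke}
Let $\G$ be any Coxeter matrix. Assume that $\tG$ is of type FC, or is of large type with no triangle $(3,3,m)$. If a standard morphism $\p:\tB^+\to B^+$ induces an injective morphism of Hecke monoids, then $\p$ is injective.
\end{thm}
\begin{proof}
Suppose that $\p(u)=\p(u')$ with $u\neq u'$. By cancellation, we may assume that $u\wedge u'=1$. For $T\subseteq\tI$, let $x_T$ and $x'_T$ be the greatest left divisors of $u$ and $u'$ in $\tB_T^+$. Consider the spherical subsets $T$ such that $T=\Supp(x_T)\cup\Supp(x'_T)$. There are finitely many, and $\emptyset$ is one of them. Choose a maximal one, and write $u=x_Tv$ and $u'=x'_Tv'$.

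The sets $D(v)$ and $D(v')$ do not meet $T$. By maximality,
\begin{equation}\label{eq:max}
T\cup\{\g\}\text{ is not spherical, for all }\g\in D(v)\cup D(v').
\end{equation}
In particular $T\neq\emptyset$, since $u$ and $u'$ are not both trivial. As $\psi$ is injective, we have $\overline u=\overline{u'}$. So \eqref{eq:coset} shows that $(\overline v)^T=(\overline{v'})^T$. Call this element $w$, and write $\overline v=yw$ and $\overline{v'}=y'w$ with $y,y'\in\tW_T$. Proposition \ref{prop:key} gives
\begin{equation}\label{eq:cover}
T=\Supp(y)\cup\Supp(y').
\end{equation}
Thus $D(v)\cup D(v')$ is non-empty. By \eqref{eq:cover} and lemma \ref{lem:infty}, none of its elements is joined to $T$ by an infinite label. If $\tG$ is of type FC, this contradicts \eqref{eq:max}.

Assume now that $\tG$ is of large type. Its spherical subsets have at most two elements, and the previous paragraph together with \eqref{eq:max} excludes $|T|=1$. So $T=\{\a,\b\}$, with $\tm_{\a,\b}<\infty$. If $y\neq1$, then $v\neq1$, so $\overline v$ is divisible both by $y$ and by some $s_\g$ with $\g\notin T$. Lemma \ref{lem:large} then shows that $y$ has length $1$. The same applies to $y'$. By \eqref{eq:cover}, we may assume that $y=s_\a$ and $y'=s_\b$.

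Choose $\g\in D(v)$ and $\g'\in D(v')$, and set $n=\tm_{\a,\g}$ and $n'=\tm_{\b,\g'}$. Since $s_\a\vee s_\g\dv s_\a w$ and $s_\b\vee s_{\g'}\dv s_\b w$, we have
\[ \textstyle\prod_{n-1}(s_\g,s_\a)\dv w\qquad\text{and}\qquad\prod_{n'-1}(s_{\g'},s_\b)\dv w. \]
As $n,n'\geqslant3$, lemma \ref{lem:large} gives $\g=\g'$. Then $s_\g w$ is divisible by $\prod_{n-2}(s_\a,s_\g)$ and by $\prod_{n'-2}(s_\b,s_\g)$, and the same lemma gives $n=n'=3$. So $\a,\b,\g$ form a triangle $(3,3,m)$, which is excluded.
\end{proof}

\begin{cor}
Conjecture \ref{conj} holds whenever one of $\G$ and $\tG$ is of type FC.
\end{cor}
\begin{proof}
Assume that $\G$ is of type FC and that $\psi$ is injective. Let $T\subseteq\tI$ be finite with no infinite label. Each $J_\a\cup J_\b$ with $\a,\b\in T$ is spherical. So the finite set $J_T$ has no infinite label, and is spherical. As $\psi$ embeds $\tW_T$ in $W_{J_T}$, the set $T$ is spherical. Thus $\tG$ is of type FC, and theorem \ref{thm:hecke} applies.
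\end{proof}

\subsection{Limits of the criterion.}\mbox{}\medskip

The conclusion of theorem \ref{thm:sph} on Artin-Tits groups does not extend to type FC.

\begin{exmp}\label{ex:group}
Let $\tI=\{a,b,c,d\}$, with $\tm_{a,b}=\tm_{b,c}=\tm_{c,d}=\infty$ and all other labels equal to $2$. Let $\G$ be the disjoint union of copies of $\tG_{\{a,b,c\}}$ and $\tG_{\{b,c,d\}}$. Let $\p$ be the standard morphism whose two components erase $d$ and $a$ respectively.

The morphism $\psi$ is injective. Indeed, a word is reduced if and only if any two occurrences of a letter are separated by an adjacent letter. If we erase $d$ from a reduced word and then reduce in the Hecke monoid, the only effect is to merge the occurrences of $c$ that are not separated by $b$. So the first component of $\psi$ determines the subword on $\{a,b\}$, and the subword on $\{b,c\}$ up to the lengths of its runs of $c$. Symmetrically, the second component determines the subword on $\{c,d\}$ and the lengths of these runs. The three subwords determine the word up to commutations, by the projection lemma for trace monoids \cite{CoP}.

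However, the commutator of $\s_c\s_b\s_a\s_b^{-1}\s_c^{-1}$ and $\s_d$ is killed by both components of $\p_{\mathrm{gr}}$. It is non-trivial in the right-angled group $\tB$, because no sequence of commutations creates a cancellation in it.
\end{exmp}

\begin{rem}\label{rem:nokernel}
The implication from (b) to (e) in theorem \ref{thm:sph} does not extend to type FC either. Let $\G$ have vertices $0,1,2,3$, where $3$ is joined to the three others by infinite labels and all other labels are $2$. Take $\tG=\G_{\{1,2,3\}}$, with $J_1=\{0,1\}$, $J_2=\{0,2\}$ and $J_3=\{3\}$. Erasing $0$ gives a left inverse of $\psi$. But a kernel that satisfies (A2) contains $0$, hence contains $3$ by (K2), and then (A1) fails.
\end{rem}

\begin{rem}
We have neither proved nor disproved conjecture \ref{conj} in general. The reduction to \eqref{eq:max} and \eqref{eq:cover} is valid for every $\tG$, but we do not know how to conclude from it when $\tG$ is, for instance, of affine type $\tilde A_2$. Note also that theorem \ref{thm:sph} characterizes the embeddings for divisibility. It does not decide which of the other standard morphisms of spherical type are injective.
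\end{rem}

\end{document}
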